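# When can parametric and nonparametric scenarios be told apart? Sharp conditions for the parametricness index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang showed, under sufficient conditions, that their parametricness index (PI) tends to infinity in parametric regression scenarios and to one in nonparametric scenarios. We obtain necessary and sufficient conditions for both limits. We then characterize the classes of smooth nonparametric functions that some test can separate from the parametric functions, and show that a suitably tuned PI separates every such class. For order selection, we also determine how far the strengths of AIC and BIC can be combined. Every locally uniformly consistent rule is matched, wherever it is efficient, by a rule that takes the smallest model within a tolerance of the minimum AIC. No consistent rule is efficient at all nonparametric functions. A loss ratio $\rho$ at all of them is compatible with limiting selection error probabilities $\alpha_k>0$ at true order $k$ if and only if $\limsup_k k^{-1}\log(1/\alpha_k)\le(\rho-1)w/2$, where $w\in(0,1)$ solves $1-w=e^{-(\rho+1)w}$.

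## 1. Introduction

BIC identifies a finite-dimensional true model, while AIC attains the smallest loss asymptotically when no candidate model is correct. To let the data decide between them, Liu and Yang [12] introduced the parametricness index. They proved that it separates the two scenarios under their conditions (P1)–(P3) and (N1)–(N3). They deduced that a switch between AIC and BIC based on PI is efficient in both.

This leaves open which conditions are needed, and whether another statistic or selection rule could do more. We establish the following.

1. The signal conditions of [12] can be replaced by necessary and sufficient ones, with weaker side conditions (Theorems 1 and 2).
2. A class of smooth nonparametric functions can be separated from the parametric functions exactly when its approximation errors have a common positive lower envelope. Whenever any test separates them, a suitably tuned PI does (Theorem 3).
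3. In order selection, the classes on which a locally uniformly consistent rule can be efficient have an exact description, and one simple family of rules covers all of them (Theorem 4). Some of these classes cannot be separated by any test.
4. With no condition on the nonparametric function, consistency and efficiency are incompatible. The trade-off between them is given by an explicit curve (Theorem 5).

### 1.1. Consistency, efficiency and earlier ways of combining them

The efficiency of AIC-type criteria in regression goes back to Shibata [14] and Li [11]. Rules that are consistent in parametric scenarios and efficient in suitable nonparametric ones were given by Ing [8] and Yang [18]. After [12], further such rules were obtained by Zhang and Yang [19] through cross-validation, and by Ding, Tarokh and Yang [5] through the bridge criterion. The papers [5, 8] concern autoregression. See [6] for a survey. These results give sufficient conditions.

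On the negative side, Yang [17] and Leeb and Pötscher [10] showed that consistent selection inflates the worst-case risk. Their unfavorable functions change with the sample size. As pointed out in [5], this does not rule out pointwise efficiency.

### 1.2. From sufficient conditions to exact ones

Cover [3] showed how to test a countable union of hypotheses outside a null set of alternatives. Mohammadi and Panaretos [13] used this idea to detect finite expansions, and they describe earlier work of Spruill on mean functions. Dembo and Peres [4] and Ermakov [7] characterized testability through $F_\sigma$ and $\sigma$-compact sets; see also [1]. The equivalence of (a) and (b) in Theorem 3 is a fixed-design form of their principle. The new point of that theorem is that PI attains this limit.

Preferring a small model whose AIC is near the minimum is familiar in practice [2], and is related to the "smallest accepted" rule of Spokoiny and Willrich [15]. The random walk view of overfitting is used by Woodroofe [16]. Our lower bounds start from changes of measure like those in [10, 17], but produce a single fixed unfavorable function. To our knowledge, Theorems 4 and 5 are new.

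Section 2 fixes the setting and Section 3 states the results. Section 4 concludes, and the Appendix contains the proofs.

## 2. Setup of the regression problem

We observe
$$Y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
with fixed design points and independent $N(0,\sigma^2)$ errors. A selection rule chooses $\hat k=\hat k_n$ from a finite list $\Gamma_n$ of linear models.

### Notation and definitions

Write $Y$ and $e$ for the response and error vectors. For a function $g$, let $g_n=(g(x_1),\dots,g(x_n))^T$. Model $k$ has projection matrix $M_k$ of rank $r_k<n$, and $\mathrm{RSS}(k)=\|Y-M_kY\|^2$. Its standardized bias, loss and risk are
$$b_n(k)=\frac{\|f_n-M_kf_n\|^2}{\sigma^2},\qquad L_n(k)=\frac{\|f_n-M_kY\|^2}{\sigma^2},\qquad R_n(k)=b_n(k)+r_k.$$

Let $S_1(k)$ be the set of sub-models of $k$ of rank $r_k-1$. When PI is used, this set is assumed nonempty if $r_k>1$. Fix $d\ge0$ and $\Lambda_n=\lambda_n\log n$ with $\liminf\Lambda_n>1$, which allows both the AIC and the BIC penalty. The index of [12] is
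$$\mathrm{PI}_n=\min_{k\in S_1(\hat k)}\frac{IC(k)}{IC(\hat k)},\qquad IC(k)=\mathrm{RSS}(k)+(\Lambda_nr_k-n+d\sqrt n\log n)\,v,$$
with $\mathrm{PI}_n=n$ if $r_{\hat k}\le1$. Here $v=\sigma^2$ if $\sigma$ is known, and $v=\mathrm{RSS}(\hat k)/(n-r_{\hat k})$ if it is estimated. Put
$$A_n(k)=\min_{k'\in S_1(k)}\{b_n(k')-b_n(k)\},\qquad D_n(k)=(\Lambda_n-1)r_k+d\sqrt n\log n.$$

In Sections 3.1 and 3.2, the function, the design and the list may all change with $n$.

### Fixed regression functions

From Section 3.3 on, $x_1,x_2,\dots$ is a sequence in a compact metric space $\mathcal X$. Its empirical distributions converge weakly to a measure $\mu$ with full support. The models $V_1,V_2,\dots$ are distinct nonzero finite-dimensional subspaces of $C(\mathcal X)$, numbered so that sub-models come first. The lists $\Gamma_n$ increase to $\{1,2,\dots\}$.

Let $\|\cdot\|_\mu$ be the $L^2(\mu)$ norm, and define
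$$\Delta_k(f)=\min_{g\in V_k}\|f-g\|_\mu,\qquad \mathcal P=\bigcup_kV_k,\qquad \mathcal F=\{f\in C(\mathcal X):\inf_k\Delta_k(f)=0\}.$$
Functions in $\mathcal P$ are *parametric*, and the true model is the first one containing $f$. Functions in $\mathcal F\setminus\mathcal P$ are *nonparametric*. Compactness of sets of functions refers to the supremum norm.

The normalized Gram matrix of each $V_k$ converges to a nonsingular limit. Hence $r_k=\dim V_k$ eventually, and
$$n^{-1/2}\|f_n-M_kf_n\|\to\Delta_k(f).\tag{2.1}$$
Both sides are 1-Lipschitz in $f$, so the convergence is uniform on compact sets.

## 3. Main theorems

### 3.1. Parametric scenarios

Let $k_n^*\in\Gamma_n$ be a correct model of rank greater than one.

*Conditions:*

- (A1) $P(\hat k=k_n^*)\to1$ and $n-r_{k_n^*}\to\infty$.
- (A2) $\log|S_1(k_n^*)|=O(D_n(k_n^*))$.

**Theorem 1.** *Assume (A1) and (A2).*

*(i) With $\sigma$ estimated, $\mathrm{PI}_n\to_p\infty$ if and only if $A_n(k_n^*)/D_n(k_n^*)\to\infty$.*

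*(ii) With $\sigma$ known, $\mathrm{PI}_n\to_p\infty$ if and only if both $A_n(k_n^*)/D_n(k_n^*)\to\infty$ and $D_n(k_n^*)/\sqrt n\to\infty$.*

*Remarks.* (1) Condition (A2) holds if $|S_1(k)|\le r_k$, a bound also used in the proof in [12]. Take bounded true dimension, $\lambda_n=1$ and $d=0$. Part (i) then lowers the required signal from order $n^{1/2+\tau}$ to any order above $\log n$.

(2) Part (ii) corrects Theorem 1(i) of [12], whose proof bounds only the absolute value of the ratio. With $\sigma$ known, $\lambda_n=1$, $d=0$ and a fixed true model, the denominator of PI is negative with probability tending to $1/2$.

### 3.2. Nonparametric scenarios

Define
$$H_n(k)=\begin{cases}D_n(k)+b_n(k),&\sigma\text{ known},\\ D_n(k)\{1+b_n(k)/(n-r_k)\},&\sigma\text{ estimated}.\end{cases}$$

*Conditions:* There are sets $\mathcal G_n\subset\Gamma_n$ with the following properties.

- (B1) $P(\hat k\in\mathcal G_n)\to1$ and $\min_{k\in\mathcal G_n}r_k\to\infty$.
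- (B2) $\sum_{k\in\mathcal G_n}|S_1(k)|e^{-\epsilon H_n(k)}\to0$ for every $\epsilon>0$.
- (B3) If $\sigma$ is known, $\sum_{k\in\mathcal G_n}e^{-H_n(k)^2/(5(n-r_k))}\to0$. If it is estimated, $\sum_{k\in\mathcal G_n}e^{-\epsilon(n-r_k)}\to0$ for every $\epsilon>0$.

**Theorem 2.** *Under (B1)–(B3), $\mathrm{PI}_n\to_p1$ if and only if $A_n(\hat k)/H_n(\hat k)\to_p0$.*

*Remark.* This contains Theorems 2 and 3 of [12]. In their notation, take $\mathcal G_n=\{k:a_n\le r_k\le b_n\}$. The minimum of $H_n$ over models of rank $j$ is their $B_{j,n}$ or $E_{j,n}$. It is at least a constant times $j$, and is $o(n-j)$ under (N1). Their (N2) or (N2′) therefore gives (B2) and (B3). Their (N3) or (N3′) requires $A_n/H_n\to0$ uniformly over all of $\mathcal G_n$.

### 3.3. PI separates the scenarios whenever any test does

We now ask which classes $\mathcal N\subset\mathcal F\setminus\mathcal P$ can be separated from all of $\mathcal P$. Call $\mathcal N$ *smooth* if countably many compact sets cover it. For example, any class of Hölder continuous functions is smooth, even if the exponents and constants vary over the class.

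*Conditions:*

- (S1) The rule $\hat k$ is consistent at every $f\in\mathcal P$ and $\sigma>0$.
- (S2) $L_n(\hat k)/n\to_p0$ uniformly on compact subsets of $\mathcal F\times(0,\infty)$.
- (R) For every nonparametric $f$ and every $j$, $\liminf_n\min\{b_n(k)/n:k\in\Gamma_n,\ r_k\le j\}>0$.

Every list admits a rule satisfying (S1) and (S2), by Lemma 1 in the Appendix. Condition (R) says that models of bounded rank cannot fit a nonparametric function. It is checked in Section 3.4.

**Theorem 3.** *For a smooth class $\mathcal N\subset\mathcal F\setminus\mathcal P$, the following are equivalent.*

*(a) For some known $\sigma$, there are tests whose rejection probability tends to $0$ at every $f\in\mathcal P$ and to $1$ at every $f\in\mathcal N$.*

*(b) There are numbers $\delta_k>0$ such that $\inf_k\Delta_k(f)/\delta_k>0$ for every $f\in\mathcal N$.*

*Under (R), they are also equivalent to the following.*

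*(c) For every rule satisfying (S1) and (S2), there is a sequence $\lambda_n$ such that $\mathrm{PI}_n\to_p\infty$ at every $f\in\mathcal P$ and $\mathrm{PI}_n\to_p1$ at every $f\in\mathcal N$. The same sequence works for all $\sigma>0$ and $d\ge0$, whether $\sigma$ is known or estimated.*

*Remark.* The envelope $\delta_k$ may decrease arbitrarily fast. No regularity of the coefficients and no explicit bound on the number of models is needed. The proof takes $\Lambda_n=n/\sqrt{a_n}$, where $a_n\to\infty$ is a common lower bound for the selected rank on $\mathcal N$.

### 3.4. Examples

(1) *Condition (R).* For nested models, (R) follows from (2.1).

It also holds for all subsets of an orthonormal system $\phi_1,\dots,\phi_{p_n}$ in $L^2(\mu)$, provided the largest entrywise difference between the normalized Gram matrix and the identity tends to zero. Indeed, a nonparametric $f$ is at some distance $\eta>0$ from the $j$-term combinations. Choose a partial sum $g$ with $\|f-g\|_\mu<\eta/4$. For a $j$-term combination $h$, the function $g-h$ has boundedly many terms. Thus $n^{-1/2}\|f_n-h_n\|\ge\eta/2-o(1)$ uniformly in $h$. For large $n$, a model of rank at most $j$ has at most $j$ terms.

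(2) *Separable classes.* Countably many envelopes $\delta^{(m)}$ can be merged by setting $\delta_k=\min_{m\le k}\delta^{(m)}_k$. So in order selection, a single PI handles all Hölder functions whose approximation errors are bounded below by the reciprocal of some iterated exponential of $k$.

(3) *A class that cannot be separated.* Let $V_k=\operatorname{span}(\phi_1,\dots,\phi_k)$ with the $\phi_i$ orthonormal. Take any $\bar\beta_i>0$ with $\sum_i\bar\beta_i\|\phi_i\|_\infty<\infty$, and let
$$\mathcal N_0=\Big\{\sum_{i\in I}\bar\beta_i\phi_i:\ I\text{ infinite}\Big\}.$$
This class lies in a compact set. Given $(\delta_k)$, choose $I=\{i_1<i_2<\cdots\}$ so sparse that $\sum_{i\ge i_{l+1}}\bar\beta_i^2\le(\delta_{i_l}/l)^2$. The resulting function violates (b). Thus no index separates all parametric functions from all nonparametric ones, however fast the coefficients are required to decay.

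### 3.5. The range over which AIC and BIC can be combined

In the rest of Section 3 we consider order selection. Thus $V_k=\operatorname{span}(\phi_1,\dots,\phi_k)$ for linearly independent continuous functions $\phi_i$, and $\Gamma_n=\{1,\dots,p_n\}$. We assume $p_n\to\infty$, $p_n\le n/2$ and $r_k=k$ on $\Gamma_n$. Orthogonality is not assumed. A function has *order* $k$ if it lies in $V_k\setminus V_{k-1}$, where $V_0=\emptyset$.

A rule is *$\rho$-efficient* at $(f,\sigma)$ if
$$P\{L_n(\hat k)\le(\rho+\epsilon)\min_kL_n(k)\}\to1\quad\text{for every }\epsilon>0.$$
It is *efficient* if this holds with $\rho=1$.

A rule is *locally uniformly consistent* if, for every $k$, $P(\hat k\ne k)\to0$ uniformly on compact subsets of $(V_k\setminus V_{k-1})\times(0,\infty)$. Nothing is required when the last coefficient tends to zero.

Let $\tilde\sigma^2=\mathrm{RSS}(p_n)/(n-p_n)$ and $C_\gamma(k)=\mathrm{RSS}(k)/\tilde\sigma^2+\gamma k$. We use $C_2$ and $C_{\log n}$ as our versions of AIC and BIC. For tolerances $t(k)\ge0$, define the *tolerance rule*
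$$\hat k(\gamma,t)=\min\{k:\ C_\gamma(k)\le\min_mC_\gamma(m)+t(k)\}.$$

Write $R_n^*=\min_kR_n(k)$. For a sequence $s=(s_n)$ with $s_n\to\infty$ and $1\le s_n\le n$, put
$$\kappa_n=\min\{k:R_n(k)\le\max(s_n,R_n^*)\},$$
$$\mathcal E(s)=\{(f,\sigma):\ f\in\mathcal F\setminus\mathcal P,\ R_n(\kappa_n)/R_n^*\to1\}.$$
Membership in $\mathcal E(s)$ means that the first model with risk at most $s_n$, when there is one, is nearly optimal.

**Theorem 4.** *(i) For every such sequence $s$, the rule $\hat k(2,\sqrt{s_n})$ is locally uniformly consistent and is efficient at every point of $\mathcal E(s)$.*

*(ii) For every locally uniformly consistent rule, there is such a sequence $s$ for which $\mathcal E(s)$ contains all nonparametric points at which the rule is efficient.*

At a parametric function, efficiency is equivalent to consistency (Lemma 3). The two parts therefore give the following.

**Corollary 1.** *A set of nonparametric points admits a locally uniformly consistent rule that is efficient on it if and only if it lies in some $\mathcal E(s)$. For every locally uniformly consistent rule, some consistent tolerance rule is efficient wherever the given rule is.*

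*Remarks.* (1) BIC is locally uniformly consistent, by the proof of Lemma 3. By Theorem 1, applied along convergent sequences of $(f,\sigma)$, so is the switch of [12] with $\sigma$ estimated and $\Lambda_n=o(n)$. Corollary 1 thus applies to that switch.

(2) The set $\mathcal E(s)$ contains every point with $R_n^*\ge s_n$ eventually, and $s_n$ may grow arbitrarily slowly.

(3) Efficiency does not require separation. If $\bar\beta_i$ decreases fast enough, then $\mathcal N_0\times(0,\infty)\subset\mathcal E(s)$ for some $s$, as verified in the Appendix. One consistent rule is then efficient on all of $\mathcal N_0$, although no test separates $\mathcal N_0$ from $\mathcal P$.

### 3.6. The exact trade-off without conditions on the function

For $\gamma>1$, let $w(\gamma)$ be the unique root in $(0,1)$ of $1-w=e^{-\gamma w}$. It is continuous in $\gamma$. Define
$$c(\rho)=\tfrac12(\rho-1)\,w(\rho+1),\qquad\rho\ge1.$$

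**Theorem 5.** *Let $\rho\ge1$ and $\alpha_1,\alpha_2,\dots\in(0,1]$. Consider the following requirements on a rule, for all $\sigma>0$.*

*(i) $\limsup_nP(\hat k\ne k)\le\alpha_k$ for every $k$ and every $f$ of order $k$.*

*(ii) The rule is $\rho$-efficient at every nonparametric $f$.*

*A rule satisfying both exists if and only if*
$$\limsup_{k\to\infty}\frac1k\log\frac1{\alpha_k}\le c(\rho).\tag{3.1}$$
*If (3.1) holds, one such rule is $\hat k(\rho+1,t)$ with $t(k)=2\log(1/\alpha_k)/w(\rho+1)$. Condition (3.1) is necessary even for randomized rules that know $\sigma$.*

**Corollary 2.** *Fix $\sigma$ and any positive sequence $(\bar\beta_i)$. Suppose a rule is consistent at every parametric function. Then there is a fixed nonparametric $f=\sum_i\beta_i\phi_i$ with $|\beta_i|\le\bar\beta_i$ such that*
$$\limsup_nP\{L_n(\hat k)>\rho\min_kL_n(k)\}=1\quad\text{for every }\rho<\infty.$$
*In particular, no rule is efficient at every $f\in\mathcal F$.*

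*Remark.* Efficiency at every nonparametric function is compatible with an arbitrarily small limiting probability of selection error. By (3.1) with $\rho=1$, the exact requirement is $\log(1/\alpha_k)=o(k)$. For example, $w(2)\approx0.7968$. So the smallest model within $7.6$ of the minimum AIC is efficient at every nonparametric function, and it selects every parametric true model with limiting probability at least $0.95$.

## 4. Conclusions

For smooth classes, and under (R), the index of Liu and Yang has the widest possible range of pointwise separation once $\lambda_n$ is free to vary. For estimation in order selection, a tolerance rule does at least as well as any locally uniformly consistent switch between AIC and BIC. It can also succeed where separation is impossible. Theorem 5 gives the exact cost of covering all nonparametric functions.

The results have limits. They concern Gaussian errors and are asymptotic. The sequence $\lambda_n$ in Theorem 3 depends on the class and is not a finite-sample recommendation. Theorems 4 and 5 treat nested lists. The converse in Theorem 4 assumes local uniformity, which Theorem 5 does not need.

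## Appendix

We use $P(|Z|>x)\le e^{-x^2/2}$ for a standard normal $Z$, and the following facts.

*Fact 1* (Laurent and Massart [9], Lemma 1). For $x>0$,
$$P(\chi^2_\nu-\nu\le-2\sqrt{\nu x})\le e^{-x},\qquad P(\chi^2_\nu-\nu\ge2\sqrt{\nu x}+2x)\le e^{-x}.$$

*Fact 2.* For independent standard normal $\xi_i$, $\gamma>1$ and $t\ge0$,
$$P\Big\{\sup_{j\ge1}\sum_{i\le j}(\xi_i^2-\gamma)>t\Big\}\le e^{-w(\gamma)t/2}.$$
Indeed, $Ee^{w(\xi_1^2-\gamma)/2}=(1-w)^{-1/2}e^{-\gamma w/2}=1$ for $w=w(\gamma)$. The maximal inequality for nonnegative martingales gives the bound.

For $k'\in S_1(k)$, the matrix $M_k-M_{k'}$ is a projection of rank one. Put
$$T(k)=\min_{k'\in S_1(k)}\frac{\|(M_k-M_{k'})Y\|^2}{\sigma^2},\qquad X(k)=\max_{k'\in S_1(k)}\frac{\|(M_k-M_{k'})e\|}{\sigma}.$$
Then
$$|\sqrt{T(k)}-\sqrt{A_n(k)}|\le X(k),\qquad P\{X(k)^2>x\}\le|S_1(k)|e^{-x/2}.\tag{A.1}$$
Also $IC(\hat k)=\sigma^2Q(\hat k)$, where
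$$Q(k)=\begin{cases}D_n(k)+\mathrm{RSS}(k)/\sigma^2-(n-r_k),&\sigma\text{ known},\\ D_n(k)\,\mathrm{RSS}(k)/\{\sigma^2(n-r_k)\},&\sigma\text{ estimated}.\end{cases}$$
If $r_{\hat k}>1$ and $Q(\hat k)>0$, then
$$\mathrm{PI}_n=1+\frac{T(\hat k)}{Q(\hat k)}-\begin{cases}\Lambda_n/Q(\hat k),&\sigma\text{ known},\\ \Lambda_n/D_n(\hat k),&\sigma\text{ estimated}.\end{cases}\tag{A.2}$$
Finally, $\Lambda_n/D_n(k)=O(1/r_k)$ uniformly in $k$, because $\liminf\Lambda_n>1$.

### Proof of Theorem 1

Work on $\{\hat k=k_n^*\}$ and omit the argument $k_n^*$. We have $\mathrm{RSS}/\sigma^2\sim\chi^2_{n-r}$. Hence $Q/D_n\to_p1$ if $\sigma$ is estimated, and also if $\sigma$ is known and $D_n/\sqrt n\to\infty$. In these cases, (A.1), (A.2) and condition (A2) give
$$\mathrm{PI}_n=(1+o_p(1))\,T/D_n+O_p(1),\qquad \sqrt{T/D_n}=\sqrt{A_n/D_n}+O_p(1).$$
So $\mathrm{PI}_n\to_p\infty$ exactly when $A_n/D_n\to\infty$.

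It remains to consider known $\sigma$ with $D_n=O(\sqrt n)$ along a subsequence. There $r$ and $\Lambda_n$ are $O(\sqrt n)$. By the central limit theorem, $P(Q<-\sqrt n)$ stays bounded away from zero. For each $k'\in S_1(k_n^*)$ we have $IC(k')-IC(k_n^*)\ge-\Lambda_n\sigma^2$. So on that event $\mathrm{PI}_n\le1+\Lambda_n/\sqrt n=O(1)$, and PI does not tend to infinity. ∎

### Proof of Theorem 2

Put $\nu=n-r_k$, $b=b_n(k)$ and $H=H_n(k)$. Then $\mathrm{RSS}(k)/\sigma^2=b+2U+W$, with $U\sim N(0,b)$ and $W\sim\chi^2_\nu$.

For known $\sigma$, we have $Q(k)=H+2U+W-\nu$. Since $b\le H$,
$$P(|U|>H/40)\le e^{-H/3200}.$$
Apply Fact 1 with $x=\min\{H^2/(5\nu),H\}$. Outside an event of probability at most $2e^{-x}$, it gives $-0.9H\le W-\nu\le2.9H$. By (B2), (B3) and a union bound, with probability tending to one,
$$H_n(k)/20\le Q(k)\le4H_n(k)\quad\text{for all }k\in\mathcal G_n.\tag{A.3}$$

For estimated $\sigma$, we have $Q(k)/H=(b+2U+W)/(b+\nu)$. Here $P\{|U|>\epsilon(b+\nu)\}\le e^{-\epsilon^2\nu/2}$. Together with (B3) and Fact 1 for $x=\epsilon^2\nu$, this shows that $Q/H_n\to_p1$ uniformly on $\mathcal G_n$. So (A.3) holds again.

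By (A.1) and (B2), $X(k)^2/H_n(k)\to_p0$ uniformly on $\mathcal G_n$. By (B1), $\Lambda_n/H_n(k)\le\Lambda_n/D_n(k)\to0$ uniformly there. Evaluating at $\hat k$, we obtain
$$\mathrm{PI}_n=1+T/Q+o_p(1),\qquad\sqrt{T/H_n}=\sqrt{A_n/H_n}+o_p(1).$$
The theorem follows from (A.3). ∎

### Proof of Theorem 3

**Lemma 1.** *Let $\omega_k=k^2\dim(V_1+\dots+V_k)$. The minimizer of $\mathrm{RSS}(k)+\sqrt n\,\omega_k$ over $\Gamma_n$ satisfies (S1) and (S2).*

*Proof.* Let $\bar M_k$ be the projection matrix of $V_1+\dots+V_k$, and put $Z=\sum_k\|\bar M_ke\|^2/\omega_k$. Then $EZ\le2\sigma^2$.

Suppose $f$ has true model $k^*$. For each of the finitely many $k<k^*$, (2.1) gives $\mathrm{RSS}(k)-\mathrm{RSS}(k^*)=n\Delta_k(f)^2+o_p(n)$. These models are therefore selected with vanishing probability. For $k>k^*$,
$$\mathrm{RSS}(k)\ge\|e\|^2-\|\bar M_ke\|^2\ge\mathrm{RSS}(k^*)-Z\omega_k.$$
The $\omega_k$ are strictly increasing integers, so $\omega_k-\omega_{k^*}\ge\omega_k/(\omega_{k^*}+1)$. Thus no $k>k^*$ is selected when $Z<\sqrt n/(\omega_{k^*}+1)$. This proves (S1).

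The bounds that follow are uniform on compact subsets of $\mathcal F\times(0,\infty)$. Comparison with a fixed model $l$ gives $\sqrt n\,\omega_{\hat k}\le\|Y\|^2+\sqrt n\,\omega_l$. Hence $\|M_{\hat k}e\|^2\le Z\omega_{\hat k}=O_p(\sqrt n)$. From the identity
$$\sigma^2L_n(k)=\mathrm{RSS}(k)-\|e\|^2+2e^T(M_kY-f_n)$$
we get
$$\sigma^2L_n(\hat k)\le\sigma^2L_n(l)+\sqrt n\,\omega_l+2\|Y\|(\|M_{\hat k}e\|+\|M_le\|)=n\Delta_l(f)^2+o_p(n).$$
On a compact subset of $\mathcal F$, finitely many $l$ suffice to make $\min_l\Delta_l(f)$ uniformly smaller than any given positive number. This proves (S2). ∎

Let $K_1\subset K_2\subset\cdots$ be compact sets covering $\mathcal N$. Since $\mathcal F$ is closed, we may take $K_m\subset\mathcal F$.

*(a) implies (b).* Each power function $\pi_n$ is continuous in $f$. The sets
$$F_m=\{f\in K_m:\pi_n(f)\ge1/2\text{ for all }n\ge m\}$$
are therefore compact. They increase, cover $\mathcal N$ and do not meet $\mathcal P$. Hence $\delta_k=\min\{1,\inf_{F_k}\Delta_k\}$ is positive. If $f\in F_m$, then $\Delta_k(f)\ge\delta_k$ for $k\ge m$, and $\Delta_k(f)>0$ for $k<m$. This gives (b).

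*(b) implies (c) under (R).* Now put
$$F_m=\{f\in K_m:\Delta_k(f)\ge\delta_k/m\text{ for all }k\}.$$
These are again increasing compact sets that cover $\mathcal N$ and do not meet $\mathcal P$. The functions
$$f\mapsto\min\{n^{-1/2}\|f_n-M_kf_n\|:k\in\Gamma_n,\ r_k\le m\}$$
are 1-Lipschitz. By (R) and compactness, they are eventually bounded below on $F_m$ by a positive constant. Since $b_n(\hat k)\le L_n(\hat k)$, condition (S2) gives
$$\sup_{f\in F_m,\ 1/m\le\sigma\le m}P(r_{\hat k}\le m)\to0\quad\text{for each }m.\tag{A.4}$$
Choose integers $a_n\to\infty$, with $a_n\le\sqrt n$, so slowly that (A.4) still holds with $m=a_n$. Put $\Lambda_n=n/\sqrt{a_n}$.

Let $f\in\mathcal N$. With probability tending to one, $D_n(\hat k)\ge(\Lambda_n-1)a_n$, so $D_n(\hat k)/n\to_p\infty$. Moreover, $Q(\hat k)\ge D_n(\hat k)/2$ with probability tending to one. For known $\sigma$, this follows from $Q\ge D_n-n$. For estimated $\sigma$, it follows from $\mathrm{RSS}(\hat k)/n\to_p\sigma^2$, a consequence of (S2). Since $T(\hat k)\le\|Y\|^2/\sigma^2=O_p(n)$ and $\Lambda_n\le n$, (A.2) gives $\mathrm{PI}_n\to_p1$.

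Let $f\in\mathcal P$ have true model $k^*$. If its dimension is one, then $\mathrm{PI}_n=n$ with probability tending to one. Otherwise, $k^*$ has finitely many proper sub-models and none contains $f$, so $A_n(k^*)$ is of order $n$. Also $D_n(k^*)=o(n)$ and $D_n(k^*)/\sqrt n\to\infty$. Theorem 1 gives $\mathrm{PI}_n\to_p\infty$.

*(b) implies (a).* Use the rule of Lemma 1. By (2.1), the proof of (A.4) applies with $\hat k$ in place of $r_{\hat k}$, without (R). For a sufficiently slow $a_n\to\infty$, the test that rejects when $\hat k>a_n$ satisfies (a).

*(c) implies (a).* Use the rule of Lemma 1 and reject when $\mathrm{PI}_n<2$. ∎

### Two lemmas on order selection

By Gram–Schmidt, choose $\psi_i\in V_i$ for $i\le p_n$, depending on $n$, whose vectors of values at the design points are orthonormal. The variables $\xi_i=e^T(\psi_i)_n/\sigma$ are independent standard normal, and
$$L_n(k)=b_n(k)+\sum_{i\le k}\xi_i^2.$$

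**Lemma 2.** *Let $f$ be nonparametric and $\gamma$ fixed. Then $R_n^*\to\infty$ and, uniformly in $k\le p_n$,*
$$L_n(k)=(1+o_p(1))R_n(k),$$
$$C_\gamma(k)=\|e\|^2/\tilde\sigma^2+b_n(k)+(\gamma-1)k+o_p(R_n(k)).$$

*Proof.* For each fixed $j$ we have $R_n^*\ge\min\{j,b_n(j)\}$, so $R_n^*\to\infty$ by (2.1). Likewise $b_n(p_n)\le b_n(j)$ eventually. Thus $b_n(p_n)=o(n)$ and $\tilde\sigma^2\to_p\sigma^2$. Write
$$\frac{\mathrm{RSS}(k)-\|e\|^2}{\sigma^2}=b_n(k)-\sum_{i\le k}\xi_i^2+2U_k,\qquad U_k=\frac{e^T(f_n-M_kf_n)}{\sigma^2}.$$
The Gaussian vector $(U_k)$ has covariance $\min\{b_n(k),b_n(l)\}$. It therefore has the law of a Brownian motion $B$ evaluated at the times $b_n(k)$.

For $\epsilon>0$, the strong law makes $\sup_{t\ge0}\{|B(t)|-\epsilon t\}$ finite almost surely. The same holds for $\sup_k\{|\sum_{i\le k}(\xi_i^2-1)|-\epsilon k\}$ over an infinite sequence of standard normals. Neither law depends on $n$. Hence
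$$|U_k|+\Big|\sum_{i\le k}(\xi_i^2-1)\Big|\le\epsilon R_n(k)+O_p(1)$$
uniformly in $k$. Both expansions follow, since $R_n^*\to\infty$, $\sigma^2/\tilde\sigma^2\to_p1$ and $|b_n(k)-k|\le R_n(k)$. ∎

At nonparametric points, we may therefore replace $L_n$ by $R_n$ in the definition of $\rho$-efficiency.

**Lemma 3.** *Let $f$ have order $k$.*

*(i) A rule is efficient at $(f,\sigma)$ if and only if it is consistent there.*

*(ii) Let $\gamma\ge2$, $\theta\in(1/2,1)$ and $t(l)=o(n)$ for $l<k$. Then, uniformly on compact subsets of $(V_k\setminus V_{k-1})\times(0,\infty)$,*
$$P\{\hat k(\gamma,t)\ne k\}\le e^{-\theta w(\theta\gamma)t(k)/2}+o(1).$$

*Proof.* (i) The loss $L_n(k)$ is $\chi^2_k$, while $L_n(l)$ is of order $n$ for $l<k$. For $l>k$,
$$L_n(l)/L_n(k)\ge1+\xi_{k+1}^2\Big/\sum_{i\le k}\xi_i^2.$$
The right side exceeds one almost surely, and its law does not depend on $n$. Both implications follow.

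(ii) By (2.1), $C_\gamma(l)-C_\gamma(k)=n\{\Delta_l(f)^2/\sigma^2+o_p(1)\}$ for $l<k$, uniformly on the stated sets. So with probability tending to one, no $l<k$ is accepted or minimizes $C_\gamma$. On that event, an error requires
$$\frac{\sigma^2}{\tilde\sigma^2}\sum_{i=k+1}^{k+j}\xi_i^2>\gamma j+t(k)\quad\text{for some }j\ge1.$$
The law of $\tilde\sigma^2/\sigma^2$ does not depend on $(f,\sigma)$, and $P(\tilde\sigma^2/\sigma^2<\theta)\to0$. Apply Fact 2 with $\theta\gamma$ and $\theta t(k)$. ∎

### Proof of Theorem 4

*Part (i).* Local uniform consistency follows from Lemma 3. Let $(f,\sigma)\in\mathcal E(s)$. By Lemma 2,
$$R_n(\hat k)\le(1+o_p(1))(R_n^*+\sqrt{s_n}).$$
This proves efficiency along the sample sizes with $R_n^*\ge s_n/2$.

Along the other sample sizes, it shows that $R_n(\hat k)\le s_n$ with probability tending to one, and then $\hat k\ge\kappa_n$. If $\hat k>\kappa_n$, the rule accepted $\hat k$ and did not accept $\kappa_n$. So in either case $C_2(\hat k)\le C_2(\kappa_n)$. Lemma 2 gives
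$$R_n(\hat k)\le(1+o_p(1))R_n(\kappa_n)=(1+o_p(1))R_n^*.$$

*Part (ii).* We show that whenever $\kappa_n$ is inefficient, the given rule selects an inefficient model at some large sample size $m\le n$.

*Step 1: the sequence $s_n$.* Set $\Delta_0=\infty$. For an integer $s\ge1$ and $\eta>0$, choose $N(s,\eta)\ge s$ such that the following hold for all $m\ge N(s,\eta)$. First, $p_m\ge s$ and
$$\tfrac12\sqrt m\,\|g\|_\mu\le\|g_m\|\le2\sqrt m\,\|g\|_\mu\quad\text{for all }g\in V_s.\tag{A.5}$$
Second,
$$P_{g,\sigma}(\hat k_m\ne k)\le e^{-200s}\tag{A.6}$$
whenever $k\le s$, $1/s\le\sigma\le s$, $g\in V_k$, $\|g\|_\mu\le s$ and $\Delta_{k-1}(g)\ge\sigma\eta/2$. Convergence of the Gram matrices and local uniform consistency make this choice possible.

For each $s$, define $\eta_0=1$ and $\eta_{i+1}=\min\{\eta_i/2,\,N(s,\eta_i)^{-1/2}\}$. Put $N_s=\max_{0\le i\le s}N(s,\eta_i)$. Let $s_n$ be the largest $s$ with $N_s\le n$, or $1$ if there is none. Then $s_n\le n$ and $s_n\to\infty$.

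*Step 2: a nearby parametric function.* Let $(f,\sigma)$ be a nonparametric point outside $\mathcal E(s)$. For some $\epsilon\in(0,1)$ and infinitely many $n$,
$$(1+\epsilon)R_n^*\le R_n(\kappa_n)\le s_n.$$
Fix such an $n$, large enough that $n\ge N_{s_n}$ and $s_n\ge\max(\sigma,1/\sigma,2\|f\|_\infty)$. Abbreviate $s=s_n$ and $\kappa=\kappa_n$, so that $\kappa\le s$.

Let $\bar g\in V_\kappa$ be the least squares fit to $f$ at the first $n$ points. Then $\|\bar g\|_\mu\le s$ by (A.5), and
$$\|f_m-\bar g_m\|\le\sigma\sqrt s\quad\text{for all }m\le n.\tag{A.7}$$

Put $\tau_l=\Delta_l(\bar g)/\sigma$. These numbers are nonincreasing in $l$, and $\tau_\kappa=0$. One of the $s+1$ disjoint intervals $(\eta_{i+1},\eta_i]$, $0\le i\le s$, contains none of $\tau_1,\dots,\tau_\kappa$. Fix such an $i$, and let $k\le\kappa$ be the first index with $\tau_k\le\eta_{i+1}$. Then $\tau_{k-1}>\eta_i$.

Let $g$ be the $L^2(\mu)$ projection of $\bar g$ onto $V_k$. It satisfies $\|g\|_\mu\le s$ and
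$$\Delta_{k-1}(g)\ge\sigma(\tau_{k-1}-\tau_k)\ge\sigma\eta_i/2.$$

*Step 3: the rule selects $k$.* Put $m=\min\{n,\lceil36s/\tau_k^2\rceil\}$, with $m=n$ if $\tau_k=0$. Then $m\ge N(s,\eta_i)\ge s$ and $m\tau_k^2\le37s$. By (A.5) and (A.7),
$$\|f_m-g_m\|/\sigma\le\sqrt s+2\sqrt{37s}\le14\sqrt s.$$
At sample size $m$, the likelihood ratio of $f$ to $g$ has second moment $\exp(\|f_m-g_m\|^2/\sigma^2)$ under $g$. The Cauchy–Schwarz inequality and (A.6) give
$$P_{f,\sigma}(\hat k_m\ne k)\le e^{98s}e^{-100s}=e^{-2s}.$$

*Step 4: this choice is inefficient.* If $m=n$, the definition of $\kappa$ gives $R_n(k)\ge R_n(\kappa)\ge(1+\epsilon)R_n^*$.

If $m<n$, then $m\tau_k^2\ge36s$. By (A.5) and (A.7),
$$\sqrt{b_m(k)}\ge\tfrac12\sqrt m\,\tau_k-\sqrt s\ge2\sqrt s.$$
So $R_m(k)\ge4s$, whereas $R_m^*\le R_m(\kappa)\le R_n(\kappa)\le s$.

In both cases, $R_m(\hat k_m)\ge(1+\epsilon)R_m^*$ with probability at least $1-e^{-2s_n}$. Since $m\ge s_n\to\infty$, the rule is not efficient at $(f,\sigma)$. ∎

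### Verification of Remark (3) in Section 3.5

Choose strictly increasing $n_J$ such that, for $n\ge n_J$, the normalized Gram matrix of $\phi_1,\dots,\phi_J$ is within $1/J$ of the identity in operator norm. Suppose $\bar\beta_i\|\phi_i\|_\infty\le2^{-i}n_i^{-1/2}$.

For $n_J\le n<n_{J+1}$, the terms of $f\in\mathcal N_0$ beyond index $J$ have Euclidean norm at most $2^{-J}$ on the design. Hence, uniformly in $k\le\min(J,p_n)$,
$$\sigma\sqrt{b_n(k)}=(1+o(1))\Big(n\sum_{i\in I,\ k<i\le J}\bar\beta_i^2\Big)^{1/2}+o(1).$$
Take integers $s_n\to\infty$ so slowly that eventually $s_n\le J$ and $n\min_{i\le s_n}\bar\beta_i^2\ge s_n^2$.

If $R_n^*>s_n$, then $\kappa_n$ minimizes the risk. Otherwise $b_n(\kappa_n)\le s_n$, so for large $n$ the set $I$ has no element in $(\kappa_n,s_n]$. A risk minimizer $k^\circ$ lies in $[\kappa_n,s_n]$. The displayed sums for $\kappa_n$ and $k^\circ$ are therefore equal, and $R_n(\kappa_n)\le(1+o(1))R_n^*$. ∎

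### Proof of Theorem 5

*Sufficiency.* Take the stated tolerance rule. Requirement (i) follows from Lemma 3 on letting $\theta\uparrow1$.

By (3.1), for each $\epsilon\in(0,1)$ there is a constant $K_\epsilon$ with $t(k)\le(\rho-1+\epsilon)k+K_\epsilon$ for all $k$. At a nonparametric $f$, compare $\hat k$ with a risk minimizer. Lemma 2 gives
$$b_n(\hat k)+\rho\hat k+o_p(R_n(\hat k))\le(\rho+o_p(1))R_n^*+(\rho-1+\epsilon)\hat k+K_\epsilon.$$
Since $R_n^*\to\infty$, it follows that $(1-\epsilon-o_p(1))R_n(\hat k)\le(\rho+o_p(1))R_n^*$. This proves (ii).

*Necessity.* Fix $\sigma$. Suppose a rule satisfies (i) and (3.1) fails. By continuity, there are $\rho<\rho_1<\rho_2$ and $c(\rho_2)<c_1<c_2$ such that $\alpha_k\le e^{-c_2k}$ for all $k$ in an infinite set $\mathcal K$.

*Step 1: constants.* Let $\gamma=\rho_2+1$, $w=w(\gamma)$ and $u=w/(1-w)$. Then
$$\gamma w=\log(1+u)<u=w(1+u).$$
Thus $u>\rho_2$ and $u-\log(1+u)=w(u-\rho_2)$. With $q=(\rho_2-1)/(u-\rho_2)>0$, we have
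$$\frac{1+uq}{1+q}=\rho_2,\qquad\frac q2\{u-\log(1+u)\}=c(\rho_2).\tag{A.8}$$

*Step 2: a perturbation that the rule misses.* Let $g$ have order $k\in\mathcal K$, and put $j=\lceil qk\rceil$. For large $n$, set
$$h=\sigma\sum_{i=k+1}^{k+j}\theta_i\psi_i,$$
where the $\theta_i$ are independent $N(0,u)$ variables, independent of the errors. Let $\bar P$ be the joint law of $h$ and the data generated from $f=g+h$.

The coordinates $z_i=Y^T(\psi_i)_n/\sigma$, $k<i\le k+j$, are independent $N(0,1+u)$ under $\bar P$ and independent $N(0,1)$ under $P_g$. The orthogonal component of $Y$ is independent of them and has the same law under both. The log likelihood ratio of the data is therefore
$$\ell=\frac12\sum_{i=k+1}^{k+j}\{wz_i^2-\log(1+u)\}.$$
The losses at $f=g+h$ satisfy
$$\frac{L_n(k)}{L_n(k+j)}=\frac{\sum_{i\le k}\xi_i^2+\sum_{k<i\le k+j}\theta_i^2}{\sum_{i\le k+j}\xi_i^2}.$$

Under $\bar P$, the laws of $\ell$ and of this ratio depend on neither $n$ nor $g$. By (A.8) and the law of large numbers, $\ell/k\to c(\rho_2)$ and the ratio tends to $\rho_2$, in probability as $k\to\infty$. Also
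$$\bar P(\hat k\ne k)\le\bar P(\ell>c_1k)+e^{c_1k}P_g(\hat k\ne k),$$
and the last term has upper limit in $n$ at most $e^{-(c_2-c_1)k}$.

Let $E_n=\{L_n(\hat k)>\rho_1\min_lL_n(l)\}$. We have shown that
$$\liminf_n\bar P(E_n)\ge1-\epsilon_k,\tag{A.9}$$
where $\epsilon_k$ does not depend on $g$ and tends to zero along $\mathcal K$.

For fixed $k$, convergence of the Gram matrix shows that the coefficients of $\psi_{k+1},\dots,\psi_{k+j}$ in the $\phi_i$ are $O(n^{-1/2})$. Hence the coefficients of $h$ tend to zero in probability as $n\to\infty$.

*Step 3: a single function.* Take positive $\bar\beta_i$ with $\sum_i\bar\beta_i\|\phi_i\|_\infty<\infty$. Let $\mathcal B=\prod_i[-\bar\beta_i,\bar\beta_i]$, a compact metrizable space. The map $\beta\mapsto f_\beta=\sum_i\beta_i\phi_i$ is continuous from $\mathcal B$ into $\mathcal F$. Define
$$\mathcal U_N=\bigcup_{n\ge N}\{\beta\in\mathcal B:\ P_{f_\beta}(E_n)>1-1/N\}.$$

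For fixed data and a fixed selected model, the strict inequality defining $E_n$ is an open condition on $\beta$. The density of the data is continuous in $\beta$. By Fatou's lemma, $P_{f_\beta}(E_n)$ is lower semicontinuous, so $\mathcal U_N$ is open.

To see that $\mathcal U_N$ is dense, let $O\subset\mathcal B$ be a nonempty basic open set. Choose $k\in\mathcal K$ beyond the coordinates restricted by $O$, with $\epsilon_k<1/N$. Then $O$ contains the coefficient vector of some $g$ of order $k$ whose coefficients satisfy $|\beta_i|<\bar\beta_i$ for all $i$. By Step 2, the coefficient vector of $g+h$ lies in $O$ with probability tending to one. By (A.9), for some $n\ge N$, this event and $E_n$ occur together with $\bar P$-probability greater than $1-1/N$. Some value of $h$ therefore gives a point of $O\cap\mathcal U_N$.

Each set $\{\beta:f_\beta\in V_k\}$ is closed. It has empty interior, since changing $\beta_{k+1}$ moves a point out of it. By Baire's theorem, the $\beta\in\bigcap_N\mathcal U_N$ with $f_\beta\notin\mathcal P$ form a residual set. At each of them, $\limsup_nP_{f_\beta}(E_n)=1$. Since $\rho_1>\rho$, requirement (ii) fails. ∎

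### Proof of Corollary 2

Decrease the $\bar\beta_i$ if necessary so that $\sum_i\bar\beta_i\|\phi_i\|_\infty<\infty$. A consistent rule satisfies requirement (i) with $\alpha_k=e^{-k^2}$, and this sequence violates (3.1) for every $\rho$. Intersect the residual sets from Step 3 over $\rho=1,2,\dots$. Any point of the intersection gives the required $f$. The last assertion follows from Lemma 3(i). ∎
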